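\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bdd}{\partial}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\hF}{\widehat F}

\begin{document}

\title{Product disks, nearly fibered knots and Property 2R}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharlemann and Thompson proved that a smallest genus counterexample to Property 2R cannot be fibered. It is shown here that a linked pair of product disks, for each minimal genus Seifert surface, can take the place of the fibration. It is also shown that such a counterexample has no fibered summand and is not nearly fibered. In particular, the stevedore knot and the other pretzel knots $P(-3,3,2n+1)$ have Property 2R.

One product disk is unlikely to be enough: if the $m(m+1)$-twisted double of the $(m,m+1)$ torus knot has Property 2R, then the Akbulut--Kirby presentation $AK(m)$ is Andrews--Curtis trivial.
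\end{abstract}

\maketitle

\section{Introductory remarks}

The subject begins with a theorem of Gabai \cite{Ga3}:

\begin{thm}[Property R]
The unknot is the only knot in $S^3$ on which surgery produces $S^1\times S^2$.
\end{thm}

An integrally framed link of $n$ components is an \emph{R-link} if surgery on it produces $\#_n(S^1\times S^2)$. The Generalized Property R Conjecture \cite[Problem 1.82]{Ki} predicts that handle slides convert every R-link to the $0$-framed unlink. A knot has \emph{Property 2R} if the prediction holds for each two-component R-link that contains it. Scharlemann and Thompson proved the following in \cite{ST1}; see also \cite{GST}.

\begin{thm}\label{thm:ST}
Among the knots that fail to have Property 2R, none of least genus is fibered.
\end{thm}

Their proof moves the second component into a fiber. That step has no general analogue: by examples of Gabai, reported in \cite[Remark 1.6]{Ni2}, a knot with a norm-reducing surgery need not lie in a norm-minimizing surface. We show that it is enough to move the second component off one well-placed annulus, and that this can be done for many knots that do not fiber.

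Cut $S^3$ open along a Seifert surface $F$. The result is a sutured manifold whose suture is a longitude of the knot. A \emph{product disk} for $F$ is a properly embedded disk in this manifold that crosses the suture twice. Two disjoint product disks are \emph{linked} if their crossing points alternate along the suture.

\begin{thm}\label{thm:main}
Let $U\cup V$ be an R-link in which $U$ has genus $g\geq1$. Suppose that either
\begin{enumerate}
\item every minimal genus Seifert surface for $U$ has a linked pair of product disks, or
\item $\dim\widehat{HFK}(U,g;\mathbb Q)\leq2$.
\end{enumerate}
Then handle slides convert $U\cup V$ to a link with a component of genus less than $g$. Hence no smallest genus counterexample to Property 2R satisfies (1) or (2).
\end{thm}

A fibered knot satisfies both hypotheses, so either one gives Theorem \ref{thm:ST}. The first places no restriction on the rest of the Seifert surface complement. In the second, the dimension is always positive \cite{OS} and equals one exactly for fibered knots \cite{Gh,Ni1}. Knots for which it equals two are called \emph{nearly fibered} \cite{BS}.

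\begin{cor}\label{cor:main}
No smallest genus counterexample to Property 2R has a nontrivial fibered summand. Every nearly fibered knot of genus one has Property 2R. In particular this is so for the pretzel knots $P(-3,3,2n+1)$, $n\in\mathbb Z$, which include the stevedore knot $6_1$ and the knot $9_{46}$.
\end{cor}

Cutting the band with $2n+1$ half twists turns $P(-3,3,2n+1)$ into the two-component unlink. So each of these knots arises from the unlink by one handle slide, and does occur in a two-component R-link. We know of no earlier example of a nontrivial knot that occurs in such a link and has Property 2R.

Work since \cite{GST} has gone in other directions. Williams \cite{Wi} treated links of handle number one. Meier and Zupan \cite{MZ} described two-component R-links with a fibered component up to \emph{stable} equivalence, in which split unknots may be added. Stable triviality of particular families is studied in \cite{DPY,Di}, and a homological variant of the conjecture is disproved in \cite{LOZ}. As far as we know, Theorem \ref{thm:ST} has not previously been extended to non-fibered knots.

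The last section shows why one product disk probably does not suffice. It also names explicit probable counterexamples of genus one, something left open in \cite{ST1,Sc}.

Throughout, manifolds are orientable and $\eta(\cdot)$ denotes an open regular neighborhood.

\section{Handle slides and spanning annuli}

Fix an R-link $U\cup V$ with $U$ of genus $g\geq1$. Let $M$ be the result of $0$-surgery on $U$, let $U'\subset M$ be the dual knot, and let $Y=\#_2(S^1\times S^2)$ be the result of further surgery on $V\subset M$. Say that \emph{the genus drops} if the conclusion of Theorem \ref{thm:main} holds. We take four facts from \cite[Sections 2 and 3]{ST1}.
\begin{itemize}
\item[(A)] In any R-link the framings and linking numbers vanish, and each component is slice in a homotopy $4$-ball.
\item[(B)] The unknot has Property 2R.
\item[(C)] An isotopy in $M$ of $V$, or of $U'$, during which the two knots may cross, is realized by handle slides of $V$ over $U$.
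\item[(D)] If a closed connected surface of genus $g'$ in $Y$ meets $U'$ transversally in one point, then handle slides of $U$ over $V$ turn $U$ into a knot of genus at most $g'$.
\end{itemize}
Fact (D) is the last step in the proof of Theorem \ref{thm:ST}: one slides the dual of $V$ over $U'$ until it misses the surface, and then dualizes.

By \cite[Section 8]{Ga3}, $M$ is irreducible and the least genus of a non-separating surface in $M$ is $g$. Singular surfaces do no better \cite[Corollary 6.18]{Ga1}. That is, if $S$ is a closed oriented surface without spheres, and a map $S\to M$ represents $k$ times a generator of $H_2(M)$, then
\begin{equation}\label{eq:norm}
-\chi(S)\geq|k|(2g-2).
\end{equation}
Call a connected non-separating surface of genus $g$ in $M$ \emph{taut}. Taut surfaces are incompressible. The manifold $M-\eta(V)$ is irreducible, since otherwise $V$ would lie in a ball and $M$ would be a summand of $Y$.

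For a genus $g$ Seifert surface $F$ of $U$ we use this notation:
\begin{enumerate}
\item $\hF\subset M$ is the taut surface obtained by capping off $F$.
\item $Z$ is the exterior of $U$ cut open along $F$.
\item $W$ is $M$ cut open along $\hF$, and $R_-,R_+$ are its boundary components.
\item $\alpha$ is the arc $U'\cap W$.
\end{enumerate}
Thus $W$ is obtained from $Z$ by attaching a $2$-handle along the suture, and $\alpha$ is its cocore. Since $H_2(Z)=0$, the group $H_2(W)$ is generated by $[R_-]$. So every closed connected surface in $W$ separates, and either it is null-homologous or it separates $R_-$ from $R_+$.

A \emph{spanning annulus} in a manifold with two boundary components is a properly embedded annulus with one end an essential curve in each. A \emph{product region} in $W$ is a submanifold $\Sigma\times I$ that meets $R_-$ in $\Sigma\times0$ and $R_+$ in $\Sigma\times1$, such that $\bdd\Sigma\times I$ consists of spanning annuli. It \emph{contains $\alpha$} if $\alpha$ is one of its $I$-fibers.

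Suppose $F$ has a linked pair of product disks. A neighborhood of the two disks and the $2$-handle is then a product $\Sigma\times I$, where $\Sigma$ is a once-punctured torus and $\alpha$ is an $I$-fiber. If $g=1$, the rest of $W$ is a ball, so $U$ is a trefoil or the figure eight knot, contrary to (A). Hence $g\geq2$ and $\Sigma\times I$ is a product region containing $\alpha$.

Each of our reductions of genus ends with the following lemma.

\begin{lemma}\label{lem:drop}
Let $H_0,H_1\subset M$ be disjoint taut surfaces, each meeting $U'$ once, that cobound a submanifold $W_1$ with $V$ in its interior. Suppose $W_1$ contains a spanning annulus $A$ disjoint from $V$, and that $U'\cap W_1$ is properly isotopic in $W_1$ to a spanning arc of $A$. Then the genus drops.
\end{lemma}

\begin{proof}
Since $\pi_1(Y)$ is free, $H_0\cup H_1$ has a compressing disk $D$ in $Y$. These surfaces are incompressible in $M$, so $D$ lies in the manifold obtained from $W_1$ by the surgery. Say $\bdd D\subset H_0$.

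By innermost disk exchanges, remove all circles of $D\cap A$ that are inessential in $A$. If a circle remains, take one that is innermost in $D$. The subdisk it bounds, together with the part of $A$ that runs from it to $H_0$, pushes off to a compressing disk for $H_0$ disjoint from $A$. If no circle remains, then $D\cap A$ consists of arcs with both ends in $H_0$. In either case some compressing disk for $H_0$ misses some spanning arc of $A$.

All spanning arcs of $A$ are properly isotopic, so by (C) we may assume that $U'\cap W_1$ is this arc. Compress $H_0$ and keep the component that meets $U'$. It has genus less than $g$, and (D) applies.
\end{proof}

The next statement is in essence the case treated in \cite{ST1}.

\begin{cor}\label{cor:collar}
If $V$ can be isotoped in $M$ into a collar of $\hF$, then the genus drops.
\end{cor}

\begin{proof}
Let $W_1=\hF\times I$ be a collar in which $U'$ is vertical. As above, one of its ends compresses after surgery on $V$. By \cite[Theorem 0.1]{ST2}, a knot in $\hF\times I$ with such a surgery is parallel to an essential curve in $\hF$. So $V$ can be isotoped off a vertical annulus, and Lemma \ref{lem:drop} applies.
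\end{proof}

\section{Moving the second component off a Seifert surface}

Let $x$ denote the Thurston norm. A norm-minimizing surface is understood to have no null-homologous union of components, so in an irreducible manifold it is incompressible. We need Gabai's filling theorem without its atoroidality hypothesis. The reduction is standard, and we include it for completeness.

\begin{lemma}\label{lem:gabai}
Let $X$ be a compact irreducible $3$-manifold bounded by a torus, and let $S\subset X$ be a nonempty closed norm-minimizing surface. For all slopes $s$ but at most one, $S$ is incompressible and norm-minimizing in the Dehn filling $X(s)$.
\end{lemma}

\begin{proof}
An \emph{I-cobordism} between two tori is a compact $3$-manifold bounded by them, into whose first homology the first homology of each injects. Gabai proves the lemma when every I-cobordism in $X-S$ from $\bdd X$ to another torus is a collar \cite[Theorem 1.8 and Corollary 2.4]{Ga2}; see also \cite[Section 2]{Ni2}.

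In general let $Q\subset X-S$ be an I-cobordism from $\bdd X$ to a torus $T$, and let $X_1$ be the closure of $X-Q$. The torus $T$ is incompressible, for otherwise $X_1\supset S$ would be a solid torus. By Haken finiteness we may take $Q$ maximal, and then Gabai's theorem applies to $X_1$. Write $Q(s)=Q_s\#N_s$, with $Q_s$ irreducible and $N_s$ closed. Then $X(s)=(X_1\cup Q_s)\#N_s$, and the summand $N_s$ does not affect the conclusion.

If $Q_s$ is not a solid torus, then $T$ is incompressible in $X_1\cup Q_s$, so $S$ remains incompressible and norm-minimizing there. If $Q_s$ is a solid torus, then $X_1\cup Q_s=X_1(s')$, where $s'$ is the slope on $T$ that is rationally homologous in $Q$ to a multiple of $s$. Since $s'$ determines $s$, there is at most one exception.
\end{proof}

\begin{lemma}\label{lem:level}
Let $\Sigma\times I\subset W$ be a product region, with each component of $\Sigma$ of negative Euler characteristic. A collection of disjoint taut surfaces in the interior of $W$ can be isotoped so that each surface meets each component of $\Sigma\times I$ in a single level.
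\end{lemma}

\begin{proof}
Minimize the intersection with $B=\bdd\Sigma\times I$. The curves of intersection are then essential both in $B$ and in the surfaces. The parts of the surfaces in $\Sigma\times I$ are incompressible, so by \cite[Section 3]{Wa} they are isotopic to levels or are annuli parallel into $B$. Minimality rules out the annuli.

A taut surface $H$ separates $R_-$ from $R_+$, so it contains at least one level of each component $\Sigma_j\times I$. If it contained more, two consecutive ones would have opposite normal directions. Replace these two by the annuli of $B$ between them. The new surface is homologous to $H$, has no spheres, and has Euler characteristic $\chi(H)-2\chi(\Sigma_j)>\chi(H)$. This contradicts \eqref{eq:norm}.
\end{proof}

A taut surface in $M$ need not come from a Seifert surface for $U$. The hypothesis of the next proposition excludes this, by the exchange argument of \cite{ST0}.

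\begin{prop}\label{prop:off}
Suppose that, for every genus $g$ Seifert surface $F$, each taut surface disjoint from $\hF$ can be isotoped to meet $U'$ once. Then $V$ can be isotoped in $M$ to be disjoint from $\hF$, for some such $F$.
\end{prop}

\begin{proof}
Since $V$ is null-homologous, a generator of $H_2(M)$ is represented by a closed surface in $M-\eta(V)$. Take one that is norm-minimizing there. It compresses in $Y$, so by Lemma \ref{lem:gabai} it is norm-minimizing in $M$. Hence one of its components $G$ is taut. It suffices to show that $G$ is isotopic to a capped Seifert surface.

Among surfaces isotopic to capped genus $g$ Seifert surfaces, choose $\hF$ to meet $G$ in the fewest curves. If the two are disjoint, the hypothesis finishes the proof. Otherwise the curves are essential in both surfaces. In the infinite cyclic cover of $M$, let $\widetilde G$ be a lift of $G$, and let $F_0$ be the highest lift of $\hF$ that meets it. Consider the regions lying below $\widetilde G$ and below $F_0$. Let $F^\vee$ be the frontier of their union and $F^\wedge$ the frontier of their intersection.

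Both surfaces are homologous to $F_0$, neither has a sphere component, and $\chi(F^\vee)+\chi(F^\wedge)=2(2-2g)$. By \eqref{eq:norm}, $\chi(F^\vee)=2-2g$. Push $F^\vee$ slightly upwards. It then misses $\widetilde G$ and lies strictly between $F_0$ and the next lift of $\hF$. It meets the other lifts of $G$ only in curves parallel to their intersections with $F_0$. So it projects to an embedded surface that misses $\hF$ and meets $G$ in fewer curves than $\hF$ does. One component of this surface is taut, and by hypothesis is isotopic to a capped Seifert surface. This contradicts the choice of $\hF$.
\end{proof}

\section{Annuli that miss the second component}

When $W$ is a product, a spanning annulus with zero algebraic intersection with $V$ can be traded for one that misses $V$; see \cite[Section 2]{ST2} and \cite[Section 3]{Ni2}. Here is a substitute that holds for any $W$. The idea of summing two surfaces that spiral in opposite directions comes from \cite{Ga3,Gh,Ni1,Ni2}.

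\begin{prop}\label{prop:annuli}
Suppose $g\geq2$ and $V$ lies in the interior of $W$. Let $A\subset W$ be an oriented union of disjoint spanning annuli with $A\cdot V=0$. Then there are
\begin{itemize}
\item disjoint taut surfaces $H_0,H_1$ in the interior of $W$, cobounding a submanifold $W_1\subset W$ that contains $V$, and
\item a properly embedded oriented surface $A_1\subset W_1$, disjoint from $V$, whose components are tori and annuli with essential ends,
\end{itemize}
such that $A_1\cdot\ell=A\cdot\ell$ for every loop $\ell\subset W_1$.
\end{prop}

\begin{proof}
{\bf Step 1:} Two surfaces in the double.

Let $P$ be the double of $W$, with $V$ in one half only. Put $R=R_-\cup R_+$, co-oriented into $W$ along $R_-$ and out of $W$ along $R_+$. Let $\rho=[R_-]=[R_+]\in H_2(P)$. The double of $A$ is a co-oriented union of tori $T$; let $\tau=[T]$. The folding map $P\to W\to M$ takes $\rho$ to a generator and $\tau$ to zero. By \eqref{eq:norm} and the triangle inequality,
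\[
x_P(k\rho\pm\tau)=k(2g-2)\qquad\text{for }k>0.
\]

The manifold $X=P-\eta(V)$ is irreducible, because $W-\eta(V)$ is irreducible and $R$ is incompressible. Both $\rho$ and $\tau$ have zero intersection with $V$, so they lift uniquely to $H_2(X)$. Let $P'$ be the result of surgery on $V\subset P$. Since $\hF$ compresses in $Y$, one of $R_\pm$ compresses in $P'$. Hence for large $k$,
\[
x_{P'}(k\rho\pm\tau)\leq k(2g-4)+x_{P'}(\tau)<k(2g-2)\leq x_X(k\rho\pm\tau).
\]
So for both classes the surgery slope is the exception in Lemma \ref{lem:gabai}, and the meridian of $V$ is not. We obtain closed surfaces $S_\pm\subset X$, without spheres, such that
\begin{equation}\label{eq:S}
[S_\pm]=k\rho\pm\tau,\qquad-\chi(S_\pm)=k(2g-2).
\end{equation}

\medskip
{\bf Step 2:} Controlling the intersections.

Let $c=T\cap R$, a co-oriented multicurve. Push $c$ a little in its normal direction and reverse its co-orientation, to get $c^*$. The co-orientations of $c$ and $c^*$ both point into the union $N$ of the thin annuli between them. We claim that, after increasing $k$, we can arrange
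\begin{equation}\label{eq:c}
S_+\cap R=c,\qquad S_-\cap R=c^*.
\end{equation}

Isotope $S_+$ in $X$ so that $b=S_+\cap R$ is essential in both surfaces. Then $b$ is homologous to $c$ in $R$. Choose maps $f_b,f_c\colon R\to\mathbb R/\mathbb Z$ having $b$ and $c$ as co-oriented regular preimages of $0$. They are homotopic, so $f_c-f_b$ lifts to a function $u\colon R\to\mathbb R$. For an integer $j>\max|u|$, define $\Phi\colon R\times[0,2]\to\mathbb R/\mathbb Z$ by
\[
\Phi(p,s)=\begin{cases}f_b(p)+s\,(j+u(p)),&s\leq1,\\ f_c(p)+(s-1)(j-u(p)),&s\geq1.\end{cases}
\]
The surface $C=\Phi^{-1}(0)$ meets the levels $0,1,2$ in $b,c,b$ respectively. Since $\Phi$ increases with $s$, identifying the two ends of $C$ gives a $2j$-sheeted covering of $R$. So $\chi(C)=2j\chi(R)$, and $C$ has no disk or sphere components.

Regard $R\times[0,2]$ as a bicollar of $R=R\times1$ that misses $V$ and meets $S_+$ in $b\times[0,2]$. Replace $b\times[0,2]$ by $C$. This creates no spheres, and it preserves \eqref{eq:S} with $k$ replaced by $k+4j$. Treat $S_-$ in the same way, using $c^*$ and the same large $j$. This proves the claim.

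Among transverse pairs of surfaces in $X$ that have no spheres and satisfy \eqref{eq:S} and \eqref{eq:c}, choose one with $|S_+\cap S_-|$ least. Then no curve of $S_+\cap S_-$ bounds a disk in either surface. For suppose there is such a disk, say in $S_+$, and take an innermost one. It misses $R$, since $c$ is essential. Surger $S_-$ along it. By \eqref{eq:norm} a sphere splits off. This sphere misses $R$ and is null-homologous in $X$. Discarding it gives a pair with fewer intersections.

\medskip
{\bf Step 3:} The sum.

Take two parallel copies of $R$, one on each side of $R$, in a collar over which $S_\pm$ are vertical. These copies, $S_+$ and $S_-$ meet in double curves, with no triple points. The double curves cut the surfaces into \emph{patches}, none of which is a disk or a sphere. Let $H\subset X$ be the oriented double curve sum of all these surfaces. It has no spheres, and
\[
[H]=(2k+4)\rho,\qquad-\chi(H)=(2k+4)(2g-2).
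\]
Apply \eqref{eq:norm} to each component of $H$, using the folding map. Equality must hold for each. So a component that maps to $n$ times the generator has $-\chi=|n|(2g-2)$. Let $H^\circ$ be the union of the components with $n\neq0$. The others are tori.

Inside the collar, $H$ contains a surface isotopic to $R$. It follows the upper copy of $R$ outside $N$ and the lower copy over $N$, and these parts are joined by vertical annuli over $\bdd N$. After an ambient isotopy supported in the collar, we may assume that this surface is $R$ itself. Every other component of $H^\circ$ in $W$ separates $R_-$ from $R_+$, so it has $|n|=1$ and is taut. Let $W_1$ be the component of $P-\eta(H^\circ)$ that contains $V$. It lies in the interior of $W$ and is bounded by two taut surfaces.

Set $A_1=S_+\cap W_1$. The surface $S_+$ is made of its patches, which lie in $H$, together with one annulus along each of its double curves. The interiors of these annuli miss $H$. Removing $\eta(H^\circ)$ removes the patches in $H^\circ$ and trims the annuli. The remaining patches lie in tori, so they have Euler characteristic zero. Hence each component of $A_1$ is an annulus or a torus. Each curve of $\bdd A_1$ is parallel to the boundary of a patch. It is therefore essential in $H$, since no patch is a disk. Finally, for a loop $\ell\subset W_1$ we have $A_1\cdot\ell=(k\rho+\tau)\cdot\ell=A\cdot\ell$.
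\end{proof}

\begin{prop}\label{prop:linked}
If $V$ is disjoint from $\hF$ and $F$ has a linked pair of product disks, then the genus drops. The same holds if $V$ is disjoint from $\hF$ and some product region $\Sigma\times I$, with $\Sigma$ a once-punctured torus, contains $\alpha$.
\end{prop}

\begin{proof}
We saw in Section 2 that the first hypothesis implies the second, and the second requires $g\geq2$. The homomorphism $H_1(\Sigma)\to\mathbb Z$ given by $[c]\mapsto(c\times I)\cdot V$ has a primitive class in its kernel. Represent this class by a simple closed curve $c$, and apply Proposition \ref{prop:annuli} to $A=c\times I$.

By Lemma \ref{lem:level}, an ambient isotopy of $W$, carrying $V$ and $A_1$ along, arranges that $W_1\cap(\Sigma\times I)=\Sigma\times J$ for an interval $J$. In particular each $H_i$ meets $U'$ once.

Choose a simple closed curve $c'\subset\Sigma$ that crosses $c$ once and passes through the point over which $\alpha$ lies. The core of the annulus $c'\times J$ has intersection number $\pm1$ with $A_1$. So it has nonzero intersection number with some component $A'$ of $A_1$. It follows that $A'\cap(c'\times J)$ contains a spanning arc of $c'\times J$. This arc runs in $A'$ from $H_0$ to $H_1$, so $A'$ is a spanning annulus. The arc is properly isotopic in $c'\times J$ to $U'\cap W_1$. Now apply Lemma \ref{lem:drop}.
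\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} under hypothesis (1)]
For each genus $g$ Seifert surface, $\alpha$ is contained in a product region over a once-punctured torus. So Lemma \ref{lem:level} verifies the hypothesis of Proposition \ref{prop:off}. Move $V$ off some $\hF$ and apply Proposition \ref{prop:linked}.
\end{proof}

\section{Nearly fibered knots}

Fibered knots satisfy hypothesis (1), so in this section we assume that $U$ is nearly fibered. Li and Ye \cite[Theorem 1.4, its proof, and Corollary 1.5]{LY} show that, for any genus $g$ Seifert surface, $Z$ is obtained by gluing a product sutured manifold $\Sigma^\circ\times I$ to the sutures of a sutured manifold $E$. Here $E$ is one of the following:
\begin{itemize}
\item the exterior of a knot $K$, either the unknot or a trefoil, with two sutures of slope $\pm2$;
\item a solid torus with four longitudinal sutures.
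\end{itemize}
One boundary component of $\Sigma^\circ$ is left unglued and gives the suture of $Z$. Cap it off to get a surface $\Sigma$. Then $W$ is the union of $E$ and $\Sigma\times I$ along $B=\bdd\Sigma\times I$, and $\alpha$ is an $I$-fiber over a component $\Sigma_a$ of $\Sigma$.

\begin{lemma}\label{lem:types}
One of the following holds.
\begin{enumerate}
\item[(a)] $g=1$, $E$ has two sutures, and $\Sigma$ is an annulus.
\item[(b)] $g\geq2$ and $\Sigma_a$ has positive genus.
\item[(c)] $g\geq2$, $E$ has four sutures, $\Sigma_a$ has at least three boundary components, and every component of $\Sigma$ has negative Euler characteristic.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $H_1(B)\to H_1(\Sigma^\circ)$ is freely generated by the boundaries of the components of $\Sigma$ other than $\Sigma_a$. Now $H_2(Z)=0$ and $H_1(Z)$ is torsion free. By the Mayer--Vietoris sequence, the kernel injects into $H_1(E)\cong\mathbb Z$ with torsion free cokernel. So there is at most one other component, and its boundary generates $H_1(E)$. Note also that $\chi(\Sigma)=2-2g$.

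If there are two sutures, each is twice a generator of $H_1(E)$. So $\Sigma$ is connected and has genus $g-1$. This gives (a) or (b).

If there are four, then either $\Sigma$ is connected, or it has two components, with one and three boundary curves. In the latter case one annulus of $E\cap R_+$ has both ends on the second component, so its core is non-separating in $R_+$. This core is homotopic in $E$ to each suture, and $R_+$ is incompressible. So the first component is not a disk. Thus every component of $\Sigma$ has negative Euler characteristic, and (b) or (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} under hypothesis (2), when $g\geq2$]
By Lemmas \ref{lem:types} and \ref{lem:level} and Proposition \ref{prop:off}, we may assume that $V$ misses some $\hF$. If $F$ is of type (b), Proposition \ref{prop:linked} applies. So suppose it is of type (c).

Let $B_1,B_2,B_3$ be components of $B$ that lie on $\Sigma_a\times I$. For $i=1,2$, let $\ell_i$ be a loop in $E\cup(\Sigma_a\times I)$ that crosses $B_i$ and $B_3$ once each and otherwise misses $B$. Some nontrivial integral combination of $B_1$ and $B_2$ has zero intersection with $V$. Represent it by a union $A$ of parallel copies. Then $A\cdot\ell\neq0$, where $\ell$ is one of $\ell_1,\ell_2$.

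Apply Proposition \ref{prop:annuli}, and then Lemma \ref{lem:level}. Each $H_i$ meets $\Sigma\times I$ in a copy of $\Sigma$, so it meets $E$ in two disjoint annuli. These are parallel either to $E\cap R_-$ or to $E\cap R_+$. Hence $H_i$ is parallel to $R_-$ or to $R_+$. If both are parallel to the same one, then $V$ lies in a collar of it, and Corollary \ref{cor:collar} applies. Otherwise $W_1$ is $W$ with a collar of the boundary removed, and we identify the two.

Some component $A'$ of $A_1$ has $A'\cdot\ell\neq0$. It is non-separating, so it is an annulus, and it is essential. A meridian disk of $E$ crosses $B$ at least four times, and no component of $\Sigma$ is a disk or an annulus. So the usual innermost circle and outermost arc arguments isotope $A'$ off $B$. We carry $V$ along. Since $A'\cdot\ell\neq0$, the annulus now lies in $\Sigma_a\times I$ or in $E$.

\medskip
{\bf Case 1:} $A'$ lies in $\Sigma_a\times I$, or is parallel to a component of $B$.

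In the second situation that component lies on $\Sigma_a\times I$, again because $A'\cdot\ell\neq0$. So in both situations $A'$ is isotopic to a vertical annulus in $\Sigma_a\times I$, and Lemma \ref{lem:drop} applies.

\medskip
{\bf Case 2:} $A'$ lies in $E$ and is not parallel to a component of $B$.

The ends of $A'$ then lie in opposite members of the four annuli $E\cap\bdd W$, say in the two annuli of $E\cap R_+$. Cutting $E$ along $A'$ leaves $(E\cap R_-)\times I$. So cutting $W$ along $A'$ leaves a collar of $R_-$. This collar contains $V$, and Corollary \ref{cor:collar} applies.
\end{proof}

In genus one the Thurston norm of $M$ vanishes and Proposition \ref{prop:annuli} is unavailable. Instead we use the curve along which $\hF$ compresses to make a new R-link, much as the curves in a fiber are used in \cite{MZ}.

\begin{proof}[Proof of Theorem \ref{thm:main} under hypothesis (2), when $g=1$]
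By Lemma \ref{lem:types}, $W$ is the union of the exterior $E$ of $K$ and $\Pi\times S^1$, where $\Pi$ is a pair of pants. The $S^1$-fiber $h$ has slope $\pm2$ on $\bdd E$. Every incompressible torus in $W$ is parallel to $R_-$, to $R_+$, or to the null-homologous torus $\bdd E$. So by Proposition \ref{prop:off} we may assume that $V\subset Z$.

The torus $\hF$ compresses in $Y$ along a curve $\delta$, which we take to lie in $F$. For a curve $\gamma\subset F$, write $\gamma^\pm$ for its copies in $R_\pm$. Let $\widehat W$ be $W$ filled along $\delta^-$ and $\delta^+$.

\medskip
{\bf Claim 1:} $\lk(\delta,\delta^\pm)=\lk(\delta,V)=0$, the knot $\delta\subset S^3$ is slice in a homotopy ball, and $0$-surgery on it gives $\widehat W$.

Give $\delta$ the framing from $F$. In $Y$ this is the framing of the compressing disk, so surgery on $U\cup V\cup\delta$ gives $\#_3(S^1\times S^2)$. The linking numbers vanish by (A).

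After surgery on $\delta$ alone, $F$ compresses to a disk that is bounded by $U$ and misses $V$. Surgery on $U$ then merely adds a summand $S^1\times S^2$. By uniqueness of prime decompositions, $\delta\cup V$ is an R-link, so $\delta$ is slice by (A). For the same reason, surgery on $U\cup\delta$ gives $S^3_0(\delta)\#(S^1\times S^2)$. By the Surgery Principle \cite[Lemma 4.1]{ST1}, it also gives $\widehat W\#(S^1\times S^2)$. This proves the claim.

\medskip
Let $a\colon H_1(W)=H_1(Z)\to\mathbb Z$ be linking number with $\delta$. By Alexander duality $a$ is onto, and by Claim 1 it vanishes on $\delta^\pm$ and on $V$.

\medskip
{\bf Claim 2:} $K$ is the unknot and $a(h)=\pm2$.

There is a basis $\mu,d$ of $H_1(W)$, with $\mu$ the meridian of $K$ and $h=\pm2\mu$, in which
\[
H_1(R_-)=\langle2\mu,d\rangle,\qquad H_1(R_+)=\langle2\mu,d+\mu\rangle.
\]
Put $e=a(\mu)$ and $f=a(d)$. These are coprime, and we may assume $e\geq0$. Let $\gamma\subset F$ cross $\delta$ once. The numbers $|a(\gamma^-)|$ and $|a(\gamma^+)|$ differ by one. They equal $\gcd(2e,f)$ and $\gcd(2e,f+e)$, each of which divides $2$. So they are $1$ and $2$ in some order, and $e$ is odd.

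The cores of the filling tori of $\widehat W$ are homotopic to $\gamma^\pm$. Reidemeister torsion, with coefficients twisted by $a$, is multiplicative under gluing along tori \cite{Tu}. Applying this to $\Pi\times S^1$, $E$ and the two solid tori gives
\[
\frac{\Delta_\delta(t)}{(t-1)^2}\doteq(t^{2e}-1)\cdot\frac{\Delta_K(t^e)}{t^e-1}\cdot\frac1{(t-1)(t^2-1)}.
\]
That is,
\[
\Delta_\delta(t)\doteq\frac{t^e+1}{t+1}\,\Delta_K(t^e).
\]
Since $\delta$ is slice in a homotopy ball, the Fox--Milnor condition says that each root of $\Delta_\delta$ on the unit circle has even multiplicity. If $K$ is a trefoil, then $\exp(\pi i/3e)$ is a simple root. If $K$ is the unknot and $e\geq3$, then $\exp(\pi i/e)$ is a simple root. This proves the claim.

\medskip
Thus $W$ is Seifert fibered over an annulus with one cone point of order $2$. The class $a$ is that of a fibration over the circle whose fiber doubly covers this orbifold. The fiber has Euler characteristic $-1$ and three boundary components, so it is a pair of pants. The knot $V$ has winding number zero. Surgery on $V\subset W$ gives a reducible manifold, since one boundary torus compresses to a sphere that separates it from the other.

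By \cite[Corollary 4.2]{ST2}, such a knot lies in a ball, or is cabled with surgery along the cabling slope, or is isotopic into a fiber. The first is impossible, and the second would give $Y$ a lens space summand. So $V$ lies in a pair of pants fiber, where it is parallel to a boundary component. Corollary \ref{cor:collar} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A minimal genus Seifert surface for $K_1\#K_2$ can be isotoped to meet the decomposing sphere in one arc. It is then a boundary sum of minimal genus Seifert surfaces for the summands. If $K_2$ is fibered and nontrivial, the second of these is a fiber. The fiber has a linked pair of product disks away from the summing arc, so hypothesis (1) holds.

If $U$ is nearly fibered of genus one, Theorem \ref{thm:main} produces an unknotted component, and (B) applies. The knots $P(-3,3,2n+1)$ are nearly fibered of genus one by \cite[Theorem 1.2]{BS}.
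\end{proof}

\section{Could one product disk be enough?}

The Akbulut--Kirby presentations of the trivial group \cite{AK} are
\[
AK(m)=\langle x,u\mid x^m=u^{m+1},\ xux=uxu\rangle.
\]
Such a presentation is \emph{Andrews--Curtis trivial} if its relators can be converted to a free basis by inverting them, conjugating them, and multiplying one by the other. For $m\geq3$ this is generally expected to fail.

The dual of a two-component R-link gives two conjugacy classes in the free group $\pi_1(Y)$. Handle slides change these by Andrews--Curtis moves, and for the unlink they are represented by a basis. This is how $AK(m)$ is used in \cite{GST} to argue that the square knot probably lacks Property 2R. We realize the same presentations with a knot of genus one. As in \cite{GST,MZ}, the source of the examples is twisting along a vertical torus.

For $m\geq2$, let $K$ be the positive $(m,m+1)$ torus knot and let $n=m(m+1)$. Let $F$ be the plumbing of two annuli: one with core $K$ and framing $n$, the other a Hopf band with framing $-1$. Its boundary $D_m$ is the $n$-twisted Whitehead double of $K$. The Hopf band gives $F$ an essential product disk.

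\begin{thm}\label{thm:double}
There is a knot $V$ disjoint from $F$ such that $D_m\cup V$ is an R-link, and such that if handle slides convert this link to the unlink, then $AK(m)$ is Andrews--Curtis trivial.
\end{thm}

\begin{proof}
We first describe $M$ for $U=D_m$. Let $h,d\subset F$ be the cores of the first annulus and of the Hopf band. Let $\mu,\nu$ be meridians of these two bands; they form a basis of $H_1(W)$. With suitable orientations,
\[
d^-=-\nu,\qquad d^+=\mu-\nu,\qquad h^-=n\mu+\nu,\qquad h^+=n\mu.
\]
Decomposing $Z$ along the product disk leaves the exterior $E$ of $K$, with two sutures of slope $n$. So $W=E\cup(\Pi\times S^1)$, and the $S^1$-fiber has slope $n$ on $\bdd E$. This is also the fiber slope of $E$. Hence $W$ is Seifert fibered over an annulus with two cone points, and $\alpha$ projects to an embedded spanning arc. The fiber $f$ has class $n\mu$. As $H_1(R_\pm)$ injects into $H_1(W)$, the fiber is $h^-+d^-$ on $R_-$ and $h^+$ on $R_+$.

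Choose a section of $\Pi\times S^1$ with $d^-$ and $\mu$ as two of its boundary curves. The third has class $d^-\pm\mu$. Since $d^-+\mu\in H_1(R_+)$ and $n>2$, the sign is $+$ and the curve is $d^+$. Writing $d$ for $d^-$, we get
\[
\pi_1(W)=\langle d,x,y\mid x^m=y^{m+1}=f,\ df=fd\rangle.
\]
Here $x$ and $y^{-1}$ are loops in the section around the two cone points, $xy^{-1}$ is the meridian of $K$, and $d^+=dxy^{-1}$ when based along $\alpha$. The group $\pi_1(M)$ has one more generator $t$, represented by $U'$, and two more relations:
\[
tdt^{-1}=d^+,\qquad tft^{-1}=fd^+.
\]

Let $G\subset W$ be the vertical torus over the circle that crosses the arc once and is represented by $dx$. It separates $R_-$ and the first cone point from $R_+$ and the second. Let $V_0\subset G$ be the curve $dx$, framed by $G$. It crosses the fiber once, so filling either half of $W$ along it gives a solid torus. The two solid tori have cores $x=d^{-1}$ and $y=(d^+)^{-1}$, and meridians $fd^m$ and $f(d^+)^{m+1}$. The gluing of $R_-$ to $R_+$ matches these meridians. By the Surgery Principle, surgery on $V_0$ therefore gives $Y=\#_2(S^1\times S^2)$. The group $\pi_1(Y)$ is free on $x$ and $t$, with $y=txt^{-1}$.

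A meridian of $V_0$ runs along a fiber on one side of $G$ and back along a fiber on the other. So the dual of $V_0$ represents
\[
r_1=x^my^{-(m+1)}.
\]

There is also an embedded circle in the base that crosses the arc once and is represented by $dy^{-1}$. It groups the second cone point with $R_-$. Let $\psi\colon M\to M$ be the Dehn twist along the vertical torus over this circle, in the direction of the curve $dy^{-1}$. Choose its sign so that $\psi(U')$ represents $(dy^{-1})^{-1}t$. Put $V=\psi^{-1}(V_0)\subset W$, perturbed to miss $U'$. The triple $(M,U',V)$ is homeomorphic to $(M,\psi(U'),V_0)$. So $D_m\cup V$ is an R-link, and its dual link consists of $\psi(U')$ and the dual of $V_0$.

In the group $\pi_1(M)/\langle\!\langle V_0\rangle\!\rangle=\pi_1(Y)/\langle\!\langle r_1\rangle\!\rangle$ we have $d=x^{-1}$, so there $\psi(U')$ represents $r_2=yxt$. Multiplying a relator by conjugates of $r_1^{\pm1}$ is a composition of Andrews--Curtis moves. So the pair given by the dual link is equivalent to $(r_1,r_2)$.

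Finally, pass to the free basis $x$, $u=(xt)^{-1}$. Then $r_2=yu^{-1}$, so we may use $r_2$ to replace $r_1$ by $x^mu^{-(m+1)}$. Since $t=x^{-1}u^{-1}$,
\[
r_2=x^{-1}u^{-1}\,xux\,u^{-1},
\]
which is conjugate to $xux(uxu)^{-1}$. These are the relators of $AK(m)$.
\end{proof}

If the genus dropped for this link, then by (B) the link would slide to the unlink. So the linked pair in Proposition \ref{prop:linked} cannot be replaced by a single essential product disk unless $AK(m)$ is Andrews--Curtis trivial for every $m\geq2$.

\bigskip

{\bf Afterword:} Nothing here decides the Generalized Property R Conjecture. If $AK(m)$ is nontrivial for some $m\geq3$, then $D_m$ is a smallest genus counterexample to Property 2R. We do not know whether ``every'' can be replaced by ``some'' in Theorem \ref{thm:main}(1). The difficulty is that Proposition \ref{prop:off} does not allow us to choose which Seifert surface $V$ avoids.

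\begin{thebibliography}{DPY}

\bibitem[AK]{AK} S.~Akbulut and R.~Kirby, A potential smooth counterexample in dimension 4 to the Poincar\'e conjecture, the Schoenflies conjecture, and the Andrews--Curtis conjecture, {\em Topology} {\bf 24} (1985) 375--390.

\bibitem[BS]{BS} J.~Baldwin and S.~Sivek, Floer homology and non-fibered knot detection, arXiv:2208.03307.

\bibitem[Di]{Di} W.~Diao, On a family of stably handle-slide trivial R-links, arXiv:2610.35120.

\bibitem[DPY]{DPY} W.~Diao, H.~Pan and C.~Yan, Some experimental results on stable equivalence of GST links for the Generalized Property R Conjecture, arXiv:2604.17737.

\bibitem[Ga1]{Ga1} D.~Gabai, Foliations and the topology of $3$-manifolds, {\em J. Differential Geom.} {\bf 18} (1983) 445--503.

\bibitem[Ga2]{Ga2} D.~Gabai, Foliations and the topology of $3$-manifolds. II, {\em J. Differential Geom.} {\bf 26} (1987) 461--478.

\bibitem[Ga3]{Ga3} D.~Gabai, Foliations and the topology of $3$-manifolds. III, {\em J. Differential Geom.} {\bf 26} (1987) 479--536.

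\bibitem[Gh]{Gh} P.~Ghiggini, Knot Floer homology detects genus-one fibred knots, {\em Amer. J. Math.} {\bf 130} (2008) 1151--1169.

\bibitem[GST]{GST} R.~Gompf, M.~Scharlemann and A.~Thompson, Fibered knots and potential counterexamples to the Property 2R and Slice-Ribbon Conjectures, {\em Geom. Topol.} {\bf 14} (2010) 2305--2347.

\bibitem[Ki]{Ki} R.~Kirby, Problems in low-dimensional topology, in {\em Geometric Topology}, AMS/IP Stud. Adv. Math. 2, 1997.

\bibitem[LY]{LY} Z.~Li and F.~Ye, The guts of nearly fibered knots, arXiv:2208.05382.

\bibitem[LOZ]{LOZ} T.~Lidman, T.~Oliveira-Smith and A.~Zupan, A homological generalized Property R conjecture is false, arXiv:2603.05664.

\bibitem[MZ]{MZ} J.~Meier and A.~Zupan, Generalized square knots and homotopy $4$-spheres, arXiv:1904.08527.

\bibitem[Ni1]{Ni1} Y.~Ni, Knot Floer homology detects fibred knots, {\em Invent. Math.} {\bf 170} (2007) 577--608.

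\bibitem[Ni2]{Ni2} Y.~Ni, Dehn surgeries that yield fibred $3$-manifolds, arXiv:0712.4387.

\bibitem[OS]{OS} P.~Ozsv\'ath and Z.~Szab\'o, Holomorphic disks and genus bounds, {\em Geom. Topol.} {\bf 8} (2004) 311--334.

\bibitem[Sc]{Sc} M.~Scharlemann, An overview of Property 2R, survey article, available from the author's web page.

\bibitem[ST0]{ST0} M.~Scharlemann and A.~Thompson, Finding disjoint Seifert surfaces, {\em Bull. London Math. Soc.} {\bf 20} (1988) 61--64.

\bibitem[ST1]{ST1} M.~Scharlemann and A.~Thompson, Fibered knots and Property 2R, arXiv:0901.2319.

\bibitem[ST2]{ST2} M.~Scharlemann and A.~Thompson, Surgery on a knot in (Surface $\times$ I), arXiv:0807.0405.

\bibitem[Tu]{Tu} V.~Turaev, {\em Introduction to Combinatorial Torsions}, Birkh\"auser, 2001.

\bibitem[Wa]{Wa} F.~Waldhausen, On irreducible $3$-manifolds which are sufficiently large, {\em Ann. of Math.} {\bf 87} (1968) 56--88.

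\bibitem[Wi]{Wi} M.~Williams, Handle number one links and generalized Property R, arXiv:0909.0280.

\end{thebibliography}
\end{document}
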